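\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{The Poisson flow of the mean-field equations in the $\Phi^4$ theory without cutoff, and the stability of its static solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the renormalized mean-field equations of the $\Phi^4$ theory in one and two space dimensions define a global Poisson flow on the non-uniform gaussian states of finite relative free energy. There is no ultraviolet or volume cutoff, and the positive coupling constant and the temperature are arbitrary. The free energy of every such state is bounded below by the Ginzburg--Landau functional of the gaussian effective potential. A uniform thermal solution is nonlinearly stable if the curvature of this potential is positive, and nonlinearly unstable if it is negative.
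\end{abstract}

\section{Introduction}

Our aim is to construct the hamiltonian dynamics described by the time-dependent Hartree--Bogoliubov (TDHB) equations of the $\Phi^4$ theory \cite{EJP}, and to decide which of its uniform thermal solutions are stable. Martin \cite{Martin} wrote these equations with a non-canonical Poisson bracket and identified the Heisenberg invariant of uniform states as a Casimir function. That construction is formal. Ultraviolet divergences and the existence of solutions are not treated, and stability is inferred from the positivity of a Hessian, which is not sufficient for infinitely many degrees of freedom.

For finitely many modes, the Poisson structure of mean-field dynamics is known for fermions \cite{BV} and for bosons \cite{Ben,BT}. Bach, Breteaux, Chen, Fr\"ohlich and Sigal \cite{BBCFS} obtained a symplectic structure and global solutions for a non-relativistic Bose gas with a finite mean number of particles and a regular pair potential. For infinite systems the closest result is that of Lewin and Sabin \cite{LS}. They proved global existence and stability near uniform states for the non-relativistic Hartree equation, with a bounded pair potential and without pairing or condensate. We borrow their use of the relative free energy, which is a form of the energy--Casimir method \cite{HMRW}. The back-reaction of a relativistic quantum scalar field has been studied perturbatively \cite{JMS}, for uniform states \cite{MPS} and at linear order \cite{MP}. The non-uniform TDHB equations have been solved numerically \cite{SSV}, and a related classical stochastic mean-field equation has been studied on the torus \cite{LLO}. To our knowledge, none of the four theorems below was known for the continuum $\Phi^4$ theory.

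In section 2, we define the phase space and construct local solutions. We show in section 3 that the flow preserves the Poisson bracket. In section 4, we use the non-uniform version of the Heisenberg invariant to define the free energy, and we prove that it is conserved. In section 5, we bound it by the effective potential and deduce global existence and stability. Section 6 contains the linearized equations and the proof of instability. The ultraviolet estimates are proved in the appendix.

\section{The renormalized mean-field equations}

We work on $\mathbb R^d$, $d=1$ or $2$, with the Hamiltonian density
\be
\mathcal H=\tfrac12\Pi^2+\tfrac12(\nabla\Phi)^2+\tfrac12m_0^2\Phi^2+\tfrac b{24}\Phi^4 ,\qquad b>0 .
\ee
This normalization of $b$ gives the equations of motion of \cite{Martin}. A gaussian state is described by $\varphi=\langle\Phi\rangle$, $\pi=\langle\Pi\rangle$ and the correlations of $\bar\Phi=\Phi-\varphi$ and $\bar\Pi=\Pi-\pi$. Let $G(x)=\langle\bar\Phi(x)^2\rangle$. In the TDHB approximation, $\varphi$ and $\bar\Phi$ obey Klein--Gordon equations with squared masses $m_0^2+\frac b6\varphi^2+\frac b2G$ and $m_0^2+\frac b2\varphi^2+\frac b2G$ respectively.

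We fix a uniform static solution at inverse temperature $\beta\in(0,\infty]$. It has a mass $M>0$ and a condensate $\varphi_0$, with
\be
\varphi_0=0\quad\text{(symmetric phase)}\qquad\text{or}\qquad b\varphi_0^2=3M^2\quad\text{(broken phase)} .
\ee
We eliminate $m_0$ by the gap equation $M^2=m_0^2+\frac b2(\varphi_0^2+G_0)$. No other renormalization will be needed. We set
\be
\omega=\sqrt{-\Delta+M^2},\quad \nu=\coth\frac{\beta\omega}2,\quad
\tau=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad e_{11}=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\ee
With $\xi=(\omega^{1/2}\bar\Phi,\omega^{-1/2}\bar\Pi)$, the covariance $\Gamma_{ij}(x,y)=\langle\xi_i(x)\xi_j(y)+\xi_j(y)\xi_i(x)\rangle$ is a real symmetric operator on $L^2(\mathbb R^d;\mathbb R^2)$. It equals $\nu$ for the static solution. We call it \emph{physical} if it obeys the uncertainty relation $\Gamma+i\tau\ge0$. Our dynamical variables are
\be
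z=(\eta,\pi,Q),\qquad \eta=\varphi-\varphi_0,\qquad Q=\Gamma-\nu .
\ee
For a real function $v$ and a real symmetric operator $A$ we write
\be
K_v=\omega^{-1/2}v\,\omega^{-1/2}e_{11},\qquad
\cC_\Gamma A=\tau A\Gamma-\Gamma A\tau,\qquad R_tA=e^{t\tau\omega}Ae^{-t\tau\omega}.
\ee
The density $\rho=\rho[Q]=G-G_0$ is defined by $\int v\rho=\frac12\Tr K_vQ$. The shift of the squared mass and the potential energy density are
\be
V=\tfrac b2(\varphi^2-\varphi_0^2+\rho),\qquad W(\varphi,\rho)=u(\varphi)+\frac{V^2}{2b},
\ee
where $u(\varphi)=\frac12M^2(\varphi^2-\varphi_0^2)-\frac b{12}(\varphi^4-\varphi_0^4)$. Note that $u(\varphi_0)=u'(\varphi_0)=0$ and $\partial_\rho W=V/2$. The TDHB equations become
\be\label{eq1}
\dot\eta=\pi,\qquad
\dot\pi=\Delta\eta-\partial_\varphi W=-\omega^2\eta-\tfrac b2\varphi_0\eta^2-\tfrac b6\eta^3-\tfrac b2\varphi\rho ,
\ee
and $\dot\Gamma=\cC_\Gamma(\omega+K_V)$. We use the latter in the integral form
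\be\label{eq2}
Q(t)=R_tQ(0)+\int_0^tR_{t-s}\,\cC_{\Gamma(s)}K_{V(s)}\,ds .
\ee

Let $X$ be the Hilbert space of real symmetric operators with
\be
\|Q\|_X^2=\|\omega^{1/2}Q\|_2^2=\frac12\int d^dp\,d^dq\,(\omega_p+\omega_q)\,|Q(p,q)|^2<\infty ,
\ee
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Its dual $X^*$ for the pairing $\Tr AQ$ has the inverse weight. The phase space is
\be
\cP=H^1(\mathbb R^d)\times L^2(\mathbb R^d)\times X .
\ee
Let $\cM$ be the algebra of real operators bounded on $H^{1/2}$ and on $H^{-1/2}$, hence on $L^2$. It contains $X$. Left and right multiplications by its elements are bounded for the kernel norms of $X$ and $X^*$.

The letters $C$ and $c$ denote positive constants which may depend on $d,b,M,\beta$. We prove in the appendix that
\be\label{est1}
\|K_v\|_{X^*}\le C\|v\|_{H^{-1/2}},\qquad \|\rho[Q]\|_{H^{1/2}}\le C\|Q\|_X,\qquad \|K_v\|_{\cM}\le C\|v\|_{H^{1/2}},
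\ee
and that, for every time interval $I$ of length at most one,
\be\label{est2}
\Big\|\int_IR_{-s}\,\cC_\nu K_{v(s)}\,ds\Big\|_X\le C\|v\|_{L^2(I;H^{1/2})} .
\ee
The integrand in (\ref{est2}) describes pair creation. It belongs to $X^*$ but not in general to $X$, and the estimate relies on its oscillations in time.

We can now solve the equations. For $d\le2$ we have $H^{1/2}\subset L^4$ and $H^1\subset L^6$, and the product of two $H^1$ functions lies in $H^{1/2}$. Hence $V\in H^{1/2}$ and the last three terms of (\ref{eq1}), taken in $L^2$, are continuous polynomials on $\cP$. We split $\cC_\Gamma K_V=\cC_\nu K_V+\cC_QK_V$ and apply (\ref{est2}) to the first term and (\ref{est1}) to the second.

The Duhamel form of (\ref{eq1})--(\ref{eq2}) then expresses $z$ as the free evolution plus a polynomial map of $C([-T,T];\cP)$ whose coefficients are $O(T^{1/2})$. The contraction principle gives a unique solution, for a time $T$ which depends only on a bound for $\|z(0)\|_\cP$. This solution is a smooth function of $z(0)$, and it can be continued as long as its norm stays bounded. We write $z(t)=\Psi_t(z(0))$.

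Let $\chi$ be the projection on the momenta $|p|\le\Lambda$. The \emph{cutoff equations} are obtained by replacing $K_V$ with $\chi K_V\chi$ and $\rho[Q]$ with $\rho[\chi Q\chi]$. Since $\chi$ commutes with $\omega$, all the estimates are uniform in $\Lambda$. The contraction maps converge pointwise as $\Lambda\to\infty$, so the cutoff solutions converge to $z$ in $C([-T,T];\cP)$.

Finally, let $S(t)$ solve $\dot S=\tau(\omega+K_V)S$ with $S(0)=1$. The Dyson series for $e^{-t\tau\omega}S$ converges in $\cM$, and $S$ is invertible with $S\tau S^T=\tau$. For a given $V$, equation (\ref{eq2}) is linear and has a unique bounded solution. Therefore
\be\label{orbit}
\Gamma(t)=S(t)\,\Gamma(0)\,S(t)^T .
\ee
The same holds with a cutoff. In both cases physical states remain physical.

\section{The Poisson tensor and its invariance}

A covector $a=(a_\varphi,a_\pi,A)$ acts on $\cP$ by
$\langle a,\delta z\rangle=\int(a_\varphi\delta\eta+a_\pi\delta\pi)+\frac14\Tr A\,\delta Q$. We call it \emph{admissible} if
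\be
a_\varphi\in L^2,\qquad a_\pi\in H^1,\qquad A\in X^*\cap\cM,\qquad \cC_\nu A\in X .
\ee
Since $\cC_QA\in X$ for $A\in\cM$, the last condition is equivalent to $\cC_\Gamma A\in X$ at any point of $\cP$. For admissible covectors, and for functions with admissible differentials, we define
\be\label{bracket}
\cC(z)\,a=(a_\pi,\,-a_\varphi,\,\cC_\Gamma A)\in\cP,\qquad \{f,g\}=\langle df,\cC(z)\,dg\rangle .
\ee
This is the tensor of \cite{Martin,Ben} in real variables, now supplied with a domain.

The bracket is antisymmetric, that is,
\be\label{anti}
\Tr A\,\cC_\Gamma A'=-\Tr A'\,\cC_\Gamma A .
\ee
For the Hilbert--Schmidt operators $\chi A\chi$ and $\chi A'\chi$ this is the cyclicity of the trace. The general case follows, because $\chi A\chi\to A$ in $X^*$ and $\cC_\Gamma(\chi A\chi)=\chi(\cC_\nu A)\chi+\cC_Q(\chi A\chi)\to\cC_\Gamma A$ in $X$.

We call \emph{test functions} the smooth functions of finitely many coordinates $\langle a,z\rangle$, with $a$ admissible and $A=\chi A\chi$ for some $\Lambda$. They separate the points of $\cP$. We have
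\be
\{\tfrac14\Tr AQ,\tfrac14\Tr A'Q\}=\tfrac14\Tr(A\tau A'-A'\tau A)\Gamma ,
\ee
and $A\tau A'-A'\tau A$ is a Lie bracket. Test functions are therefore closed under (\ref{bracket}) and satisfy Jacobi's identity.

It remains to show that the flow preserves this structure. Let $\delta z(t)=D\Psi_t\,\delta z(0)$, where $D\Psi_t$ is the derivative at $z(0)$. Set $\delta V=b\varphi\,\delta\eta+\frac b2\delta\rho$ and
\be
J(t)=\int_0^tS^TK_{\delta V}S\,ds .
\ee
By (\ref{est1}), $J(t)$ belongs to $\cM$ and is a $C^1$ function of $t$ in $X^*$. The variation of $S$ is $S\tau J$, so the variation of (\ref{orbit}) reads
\be\label{Y}
Y(t)\equiv S^{-1}\delta Q(t)\,S^{-T}=\delta Q(0)+\cC_{\Gamma(0)}J(t).
\ee
The left-hand side is continuous in $X$. Hence $J(t)$ is admissible.

Suppose that $\delta z(0)=\cC(z(0))\,a(0)$ with $a(0)$ admissible, and define
\be
a(t)=\big(-\delta\pi(t),\ \delta\eta(t),\ A(t)\big),\qquad A(t)=S^{-T}\big(A(0)+J(t)\big)S^{-1}.
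\ee
From $\tau S^{-T}=S\tau$ and (\ref{Y}) we get $\cC_{\Gamma(t)}A(t)=SYS^T=\delta Q(t)$. Thus $a(t)$ is admissible and
\be\label{push}
\cC(z(t))\,a(t)=D\Psi_t\;\cC(z(0))\,a(0).
\ee

Let now $\delta'z(t)$ be an arbitrary linearized solution, with associated $J'$ and $Y'$. We have $\Tr A(t)\delta'Q(t)=\Tr(A(0)+J)Y'$. By (\ref{Y}) and (\ref{anti}), the increment of this quantity between $t$ and $t+h$ is
\[
\Tr\big(J(t+h)-J(t)\big)Y'(t+h)-\Tr\big(J'(t+h)-J'(t)\big)Y(t).
\]
Dividing by $h$ and letting $h\to0$, we obtain
\be
\frac d{dt}\,\frac14\Tr A\,\delta'Q=\frac12\int(\delta V\delta'\rho-\delta'V\delta\rho)
=\frac b2\int\varphi\,(\delta\eta\,\delta'\rho-\delta'\eta\,\delta\rho).
\ee
By (\ref{eq1}), the derivative of $\int(\delta\eta\,\delta'\pi-\delta\pi\,\delta'\eta)$ is the opposite of this expression. So $\langle a(t),\delta'z(t)\rangle$ is constant, which means that $a(0)=D\Psi_t^*a(t)$. The same argument, run backwards in time, shows that every admissible covector occurs as $a(t)$. Taking $a(t)=dg$ in (\ref{push}) gives our first result.

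\begin{theorem}
The renormalized TDHB equations define a unique local flow $\Psi_t$ on $\cP$. It is smooth in the initial data and is the limit of the cutoff flows. If $f$ and $g$ have admissible differentials, so do $f\circ\Psi_t$ and $g\circ\Psi_t$, and
\[
\{f\circ\Psi_t,g\circ\Psi_t\}=\{f,g\}\circ\Psi_t .
\]
\end{theorem}

\section{Heisenberg invariant and free energy}

Consider the operator $\mathcal I=-(\tau\Gamma)^2$. For a uniform state which is even in $p$, it is the multiplication by $\det\Gamma(p)$, the Heisenberg invariant of \cite{Martin}. For any state, (\ref{orbit}) gives
\be\label{heis}
\mathcal I(t)=S^{-T}\,\mathcal I(0)\,S^T ,
\ee
so the spectrum of $\mathcal I$ is conserved.

For $n$ modes, the spectrum of $\mathcal I$ is encoded in the polynomial $\det(\Gamma+i\lambda\tau)$. The von Neumann entropy of the gaussian state has the known representation \cite{RRBLT}
\be\label{entropy}
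\mathcal S(\Gamma)=n\log\frac e2+\frac12\int_0^1\log\det(\Gamma+i\lambda\tau)\,d\lambda ;
\ee
see \cite{MW} for related formulas for the relative entropy. In the field theory, the variations of the energy and of the entropy need not exist separately. Formula (\ref{entropy}) allows us to combine them into a positive integral.

Let $\Gamma$ be physical and $Q\in X$. For $0\le\lambda<1$ we put $\nu_\lambda=\nu+i\lambda\tau$ and $\Gamma_\lambda=\Gamma+i\lambda\tau$. The uncertainty relation implies $\Gamma\ge\|\Gamma\|^{-1}$ and $\Gamma_\lambda\ge(1-\lambda)\Gamma$. Both $\nu_\lambda$ and $\Gamma_\lambda$ are thus positive and invertible. With $\ell(x)=x-\log(1+x)\ge0$, we define for $\beta<\infty$
\be\label{D}
D(Q)=\frac1{2\beta}\int_0^1\Tr\ell(Z_\lambda)\,d\lambda,\qquad Z_\lambda=\nu_\lambda^{-1/2}Q\,\nu_\lambda^{-1/2}.
\ee
The inverse of $\nu_\lambda$ is $(\nu-i\lambda\tau)/(\nu^2-\lambda^2)$. Its real part $g_\lambda=\nu/(\nu^2-\lambda^2)$ satisfies
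\be\label{g}
\int_0^1g_\lambda\,d\lambda=\frac{\beta\omega}2 .
\ee
For finitely many modes, (\ref{entropy}) and (\ref{g}) show that
\be\label{Dfin}
D(Q)=\tfrac14\Tr\omega Q-\beta^{-1}\big(\mathcal S(\Gamma)-\mathcal S(\nu)\big).
\ee

For $\beta=\infty$, let $e_-=\frac12(1-i\tau)$. Then $e_-Qe_-=e_-(\Gamma+i\tau)e_-\ge0$, and we define
\be\label{D0}
D(Q)=\tfrac12\Tr\omega^{1/2}e_-Qe_-\omega^{1/2}.
\ee
For finitely many modes this is again (\ref{Dfin}). In both cases $D$ takes its values in $[0,\infty]$, and by Fatou's lemma it is lower semicontinuous for the norm of $X$. The free energy relative to the static solution is
\be
\cF(z)=\int\Big[\tfrac12\pi^2+\tfrac12(\nabla\eta)^2+W(\varphi,\rho)\Big]d^dx+D(Q).
\ee

We first show that $D$ controls the norm of $X$. Let $\beta<\infty$ and $m=2+2\|\nu\|+\|Q\|$. We use $\ell(x)\ge x^2/(4+2x)$ and $\nu_\lambda+\Gamma_\lambda\le m$ to write
\[
\Tr\ell(Z_\lambda)\ge\tfrac12\Tr\nu_\lambda^{-1/2}Q(\nu_\lambda+\Gamma_\lambda)^{-1}Q\nu_\lambda^{-1/2}\ge\frac1{2m}\Tr Qg_\lambda Q .
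\]
By (\ref{g}), $\|Q\|_X^2\le8mD$. For $\beta=\infty$, the inequality $(\Gamma+i\tau)^2\le m(\Gamma+i\tau)$ gives $e_-Q^2e_-\le m\,e_-Qe_-$, and hence $\|Q\|_X^2\le4mD$. Since $\|Q\|\le M^{-1/2}\|Q\|_X$, we have in both cases
\be\label{coer}
\|Q\|_X^2\le C\,(D+D^2).
\ee

Next we compute the variation of $D$. Let $Q(t)$ be a physical solution of (\ref{eq2}) in which $K_V$ is replaced by a continuous family of symmetric Hilbert--Schmidt operators $A(t)=\chi A(t)\chi$. We claim that
\be\label{balance}
D(Q(t))=D(Q(0))-\frac14\int_0^t\Tr A\,(\tau\omega Q-Q\omega\tau)\,ds .
\ee
For $\beta<\infty$, the function $\Tr\ell(Z_\lambda)$ is invariant under $R_t$. It is differentiable in the Hilbert--Schmidt norm, with gradient $\nu_\lambda^{-1}-\Gamma_\lambda^{-1}$. Moreover $\cC_\Gamma A=\tau A\Gamma_\lambda-\Gamma_\lambda A\tau$. Therefore
\[
\frac d{dt}\Tr\ell(Z_\lambda)=\Tr(\nu_\lambda^{-1}-\Gamma_\lambda^{-1})(\tau A\Gamma_\lambda-\Gamma_\lambda A\tau)
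=-\Tr A\,(\tau\nu_\lambda^{-1}Q-Q\nu_\lambda^{-1}\tau).
\]
This quantity is real, so $\nu_\lambda^{-1}$ may be replaced by $g_\lambda$. Since $\chi g_\lambda$ is bounded uniformly in $\lambda$, we may integrate over $\lambda$, and (\ref{g}) gives (\ref{balance}).

For $\beta=\infty$, the function $D$ is invariant under $R_t$ and $e_-(\cC_\nu A)e_-=0$. The operator $\omega^{1/2}(\cC_QA)\omega^{1/2}$ is real, symmetric and of trace class, so its $e_-$ block carries half of its trace. This gives (\ref{balance}) again. Both proofs also apply when $R_t$ is replaced by the identity.

We apply (\ref{balance}) to the cutoff equations, with $A=\chi K_V\chi$. The operator $\chi Q\chi$ is then a $C^1$ function of $t$ in $X$. The $11$ entry of $\cC_\Gamma A$ vanishes, so $\dot\rho=\rho[\chi(\tau\omega Q-Q\omega\tau)\chi]$. Thus
\be
\dot D=-\frac12\int V\dot\rho=-\int\partial_\rho W\,\dot\rho .
\ee
Together with the usual energy identity for (\ref{eq1}), this shows that the cutoff flow conserves the free energy in which $\rho=\rho[\chi Q\chi]$.

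When $\Lambda\to\infty$, the solutions converge in $\cP$. All the terms of the free energy other than $D$ converge, and $D$ is lower semicontinuous. Hence $\cF(z(t))\le\cF(z(0))$ for small $t$ of either sign. Exchanging the two times gives equality, which extends step by step to the whole interval of existence.

Finally, let $f$ be a test function with differential $a$ at $z$. We define $\{f,\cF\}(z)$ as minus the derivative of $\cF$ along the integral curve of $\cC(\cdot)\,a$ through $z$. We use (\ref{balance}) without $R_t$, and the identity $\Tr K_V\cC_\Gamma A=-\Tr A\,\cC_\Gamma K_V$. The result is
\[
\{f,\cF\}=\int\big[a_\varphi\pi+a_\pi(\Delta\eta-\partial_\varphi W)\big]+\tfrac14\Tr A\,(\tau\omega Q-Q\omega\tau+\cC_\Gamma K_V),
\]
which is $\dot f$ by (\ref{eq1})--(\ref{eq2}). We have proved the following.

\begin{theorem}
The flow preserves the set of physical states with $D(Q)<\infty$. On this set $\dot f=\{f,\cF\}$ for every test function $f$, and $\cF$ and the spectrum of $\mathcal I$ are constants of the motion.
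\end{theorem}

\section{Effective potential, global existence and stability}

The function $W$ is not bounded below: if $\rho=\varphi_0^2-\varphi^2$, it behaves as $-b\varphi^4/12$. The conservation of $\cF$ is therefore useful only if we know the cost in $D$ of a given density $\rho$. To reach the exact stability threshold, we need this cost without any loss in the constant.

Let $\varepsilon_n=2\pi n/\beta$, $n\in\mathbb Z$. For $\beta=\infty$, the symbol $\beta^{-1}\sum_n$ stands for $\int d\varepsilon/2\pi$. We define, for $v>-M^2$,
\be\label{jB}
j(v)=-\frac1{2\beta}\sum_n\int\frac{d^dp}{(2\pi)^d}\,\ell\Big(\frac v{\varepsilon_n^2+\omega_p^2}\Big),\qquad
B=\frac1\beta\sum_n\int\frac{d^dp}{(2\pi)^d}\frac1{(\varepsilon_n^2+\omega_p^2)^2}.
\ee
Both are finite for $d\le2$. We have $j(v)=-Bv^2/4+O(v^3)$ near $0$. By dominated convergence, $j(v)=o(v^2)$ as $v\to+\infty$. We will show that
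\be\label{LT}
D(Q)+\frac12\int v\rho\ \ge\ \int j(v(x))\,d^dx
\ee
for every physical state and every $v\in L^2\cap L^\infty$ with $\inf v>-M^2$. This is a bosonic analogue, with the semiclassical constant, of the Lieb--Thirring inequalities at positive density of \cite{FLLS}.

Set $k_n=(\varepsilon_n^2+\omega^2)^{-1/2}v\,(\varepsilon_n^2+\omega^2)^{-1/2}$. These operators are bounded below by a constant larger than $-1$, uniformly in $n$. By the Schwarz inequality, $\beta^{-1}\sum_n\|k_n\|_2^2\le B\|v\|_{L^2}^2$.

We first reduce the problem to finitely many modes. Divide the momentum cube $[-N,N]^d$ into cells of side $1/N$, and let $P_N$ be the projection on the span of their indicator functions. On each cell we define a constant $\omega_N$ by requiring that $\nu_N=\coth(\beta\omega_N/2)$ be the average of $\nu$. If $\beta=\infty$, we take instead the minimum of $\omega$ on the cell. Outside the cube we put $\omega_N=\omega$. Then $\omega_N$ commutes with $P_N$, and $|\omega_N-\omega|\le\sqrt d/N$. Moreover $P_N\to1$ strongly, and $Q_N=P_NQP_N\to Q$ in $X$.

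Let $D_N$ be the function $D$ of the finite system with frequencies $\omega_N$. Then $D_N(Q_N)\le D(Q)$. For $\beta=\infty$ this follows from $P_N\omega_N\le\omega$. For $\beta<\infty$, the operator which replaces $Z_\lambda$ is $O^*Z_\lambda O$, where $O=\nu_\lambda^{1/2}P_N(P_N\nu_\lambda P_N)^{-1/2}$ is an isometry on the range of $P_N$. Since $\ell$ is convex and non-negative, Jensen's inequality gives $\Tr\ell(O^*Z_\lambda O)\le\Tr\ell(Z_\lambda)$.

Let $k^N=P_N\omega^{-1/2}v\,\omega^{-1/2}P_N$. The finite system perturbed by $P_NK_vP_N$ has squared frequencies $\Omega^2=\omega_N^{1/2}(\omega_N+k^N)\omega_N^{1/2}$, which are positive for large $N$. By (\ref{Dfin}) and the Gibbs variational principle,
\begin{align}
D_N(Q_N)+\tfrac14\Tr K_vQ_N&\ge\frac1\beta\Tr\Big[\log\sinh\frac{\beta\Omega}2-\log\sinh\frac{\beta\omega_N}2\Big]-\tfrac14\Tr k^N\nu_N\nonumber\\
&=-\frac1{2\beta}\sum_n\Tr\ell\big(r_n(\omega_N)\,k^N\,r_n(\omega_N)\big),\label{gibbs}
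\end{align}
where $r_n(\omega)^2=\omega/(\varepsilon_n^2+\omega^2)$. We have used the product formula for $\sinh$ and the identity $\nu=2\beta^{-1}\sum_nr_n(\omega)^2$. For $\beta=\infty$, the first term on the right is the shift $\frac12\Tr(\Omega-\omega_N)$ of the ground state energy, and the second line is unchanged.

The argument of $\ell$ in (\ref{gibbs}) equals $P_Nt_nk_nt_nP_N$, where $t_n=r_n(\omega_N)/r_n(\omega)$ tends to $1$ uniformly in $n$ and $p$. For large $N$ its spectrum stays away from $-1$ and its Hilbert--Schmidt norm is at most $2\|k_n\|_2$. It converges to $k_n$ in that norm. Dominated convergence now gives
\be\label{step1}
D(Q)+\frac12\int v\rho\ge-\frac1{2\beta}\sum_n\Tr\ell(k_n).
\ee

We bound the right-hand side by Symanzik's path integral proof of the Golden--Thompson inequality \cite{Simon}. Let $\psi(y)=e^{-y}-1+y$. Let $\mathbb E_t$ denote the average over the Brownian loops $w$ of duration $t$ associated with $e^{t\Delta}$, with $w(0)=w(t)=0$. Then
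\be\label{loop}
\Tr\ell(k_n)=\int_0^\infty\frac{dt}t\,\frac{e^{-t(\varepsilon_n^2+M^2)}}{(4\pi t)^{d/2}}\int d^dx\ \mathbb E_t\,\psi\Big(\int_0^tv(x+w(s))\,ds\Big).
\ee
To check this, replace $v$ by $gv$. Both sides are analytic in $g$ near $[0,1]$, because $\inf v>-M^2$ and $|\psi(y)|\le\frac12|y|^2\max(1,e^{-\mathrm{Re}\,y})$. At $g=0$ both start at second order. For $m\ge2$, the coefficient of $(-g)^m$ on either side is
\[
\frac1m\int_{t_i>0}dt_1\cdots dt_m\;e^{-(t_1+\dots+t_m)(\varepsilon_n^2+M^2)}\,\Tr e^{t_1\Delta}v\cdots e^{t_m\Delta}v .
\]
On the right-hand side, time ordering produces a factor $t_m/t$ with $t=t_1+\dots+t_m$, which cyclic symmetry turns into $1/m$.

Since $\psi$ is convex, $\psi(\int_0^tv\,ds)\le t^{-1}\int_0^t\psi(tv)\,ds$. After the integration over $x$, this bound no longer depends on the loop. We then use $(4\pi t)^{-d/2}=(2\pi)^{-d}\int e^{-tp^2}d^dp$ and $\int_0^\infty e^{-ta}\psi(tv)\,dt/t=\ell(v/a)$ to obtain
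\be
\Tr\ell(k_n)\le\int d^dx\int\frac{d^dp}{(2\pi)^d}\,\ell\Big(\frac{v(x)}{\varepsilon_n^2+\omega_p^2}\Big).
\ee
With (\ref{step1}), this proves (\ref{LT}).

We now return to the free energy. For $0\le\theta<1$ let
\be\label{U}
U_\theta(\varphi)=u(\varphi)+\sup_{v>-(1-\theta)M^2}\Big[\frac v2(\varphi^2-\varphi_0^2)-\frac{v^2}{2b}+(1-\theta)\,j\Big(\frac v{1-\theta}\Big)\Big].
\ee
The function $U=U_0$ is the gaussian effective potential \cite{Stevenson} at temperature $1/\beta$, normalized by $U(\varphi_0)=0$. Indeed, stationarity in $v$ is the gap equation for the squared mass $M^2+v$, and the stationary value is the free-energy density of the corresponding uniform state.

We use $V^2\ge2vV-v^2$ in $W$, and we apply (\ref{LT}) to the function $v/(1-\theta)$. To choose $v(x)$, fix a dense sequence of allowed values which starts with $0$. For $|x|\le N$ take the best of its first $N$ terms in (\ref{U}), and take $v=0$ elsewhere. Monotone convergence gives
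\be\label{lower}
\cF(z)\ge\int\Big[\tfrac12\pi^2+\tfrac12(\nabla\varphi)^2+U_\theta(\varphi)\Big]d^dx+\theta D(Q).
\ee

The choice $v=\frac b2(\varphi^2-\varphi_0^2)$ shows that $U_\theta\ge\frac b{24}\varphi^4-o(\varphi^4)$ for large $\varphi$. The choice $v=0$ shows that $U_\theta\ge u$. Hence $U_\theta\ge-C_\theta\eta^2$ for all $\eta$. With $\theta=1/2$ we obtain
\be
\|\pi\|_{L^2}^2+\|\nabla\eta\|_{L^2}^2+D(Q)\le2\cF+C\|\eta\|_{L^2}^2 .
\ee
Since $\dot\eta=\pi$ and $\cF$ is conserved, Gronwall's lemma bounds $\|\eta\|_{L^2}$ on finite time intervals. By (\ref{coer}), $\|z\|_\cP$ is then bounded on finite intervals, and the solution is global.

Near $\varphi_0$, the expansion of $j$ and the strict concavity in $v$ give $U_\theta=\frac12\kappa_\theta\eta^2+O(\eta^3)$, with
\be
\kappa_\theta=M^2-b\varphi_0^2+\frac{2b\varphi_0^2}{2+bB/(1-\theta)} .
\ee
In particular,
\be\label{curv}
U''(\varphi_0)=M^2\quad\text{if }\varphi_0=0,\qquad U''(\varphi_0)=2M^2\,\frac{1-bB}{2+bB}\quad\text{if }\varphi_0\ne0 .
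\ee
We measure the distance to the static solution by
\be
\cN(z)=\|\eta\|_{H^1}^2+\|\pi\|_{L^2}^2+D(Q).
\ee
Suppose that $U''(\varphi_0)>0$, and fix $\theta>0$ so small that $\kappa_\theta>0$. Then $U_\theta\ge c\eta^2-C\eta^4$ for all $\eta$, and (\ref{lower}) gives $\cF\ge c\,\cN-C\|\eta\|_{H^1}^4$. By (\ref{est1}) and (\ref{coer}), we also have $\cF\le C\cN$ when $\cN\le1$.

It follows that $\cN(z(t))\le C\cN(z(0))$ as long as $\|\eta(t)\|_{H^1}$ is below a fixed small constant. This norm is continuous in $t$, so it never reaches that constant if $\cN(z(0))$ is small enough. We have proved the following.

\begin{theorem}
Every physical state in $\cP$ satisfies
\[
\cF\ge\int\big[\tfrac12\pi^2+\tfrac12(\nabla\varphi)^2+U(\varphi)\big]\,d^dx .
\]
If $\cF$ is finite, the solution starting from this state exists for all $t\in\mathbb R$. If $U''(\varphi_0)>0$, there are $\delta,C>0$ such that $\cN(z(0))\le\delta$ implies $\cN(z(t))\le C\,\cN(z(0))$ for all $t$.
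\end{theorem}

If $\varphi_0$ is an absolute minimum of $U$, no non-uniform state in $\cP$ has a lower free energy than the static solution. The stability statement also covers the local minima with positive curvature. Such metastable phases cannot decay under small perturbations in the mean-field dynamics.

\section{Linearized equations and instability}

We now assume that $U''(\varphi_0)<0$. By (\ref{curv}), this means $b\varphi_0^2=3M^2$ and $bB>1$. The linearized flow $L_t$ at $z=0$ is given by
\be\label{lin}
\ddot\eta+\omega^2\eta=-\tfrac b2\varphi_0\rho,\qquad
Q(t)=R_tQ(0)+\int_0^tR_{t-s}\,\cC_\nu K_{v(s)}\,ds ,
\ee
with $v=b\varphi_0\eta+\frac b2\rho$. The $11$ entry of $R_t\,\cC_\nu K_v$ has the kernel
\[
-(K_v)_{11}(p,q)\,\big[\nu_p\cos\omega_pt\,\sin\omega_qt+\nu_q\sin\omega_pt\,\cos\omega_qt\big].
\]
We denote by a tilde the Fourier transform in space, at total momentum $P=p-q$, combined with the Laplace transform in time, at $\mathrm{Re}\,\zeta$ large. With $\rho_{\rm f}(t)=\rho[R_tQ(0)]$ and $E_\pm=\omega_p\pm\omega_q$, we find
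\be\label{bubble}
\tilde\rho=\tilde\rho_{\rm f}-B(\zeta,P)\,\tilde v,\qquad
B(\zeta,P)=\int\frac{d^dp}{(2\pi)^d}\,\frac1{4\omega_p\omega_q}\sum_\pm\frac{(\nu_q\pm\nu_p)E_\pm}{E_\pm^2+\zeta^2}.
\ee
The function $B(\zeta,P)$ is analytic for $\mathrm{Re}\,\zeta>0$. We prove in the appendix that, for every $\sigma>0$,
\be\label{est3}
\inf\big\{\,|2+bB(\zeta,P)|\ :\ \mathrm{Re}\,\zeta\ge\sigma,\ P\in\mathbb R^d\,\big\}>0 .
\ee

Let $\cP_c$ be the subspace $Q=0$, in which only the condensate is perturbed. Its elements are physical and have finite free energy. Let
\be
r=\limsup_{t\to\infty}\ t^{-1}\log\|L_t\|_{\cP_c\to\cP}.
\ee
We first show that $r>0$. For initial data $(0,\pi_0,0)$, equations (\ref{lin}) and (\ref{bubble}) give
\be\label{disp}
\Theta(\zeta,P)\,\tilde\eta=\hat\pi_0(P),\qquad
\Theta(\zeta,P)=\zeta^2+P^2+M^2-\frac{3M^2\,bB(\zeta,P)}{2+bB(\zeta,P)} .
\ee
Let $\zeta\to0^+$ at fixed $P\neq0$, and then let $P\to0$. The limit of $B(\zeta,P)$ is
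\be\label{static}
\int\frac{d^dp}{(2\pi)^d}\,\frac1{4\omega^2}\Big(\frac\nu\omega-\frac{d\nu}{d\omega}\Big)
=-\int\frac{d^dp}{(2\pi)^d}\,\frac\partial{\partial M^2}\frac\nu{2\omega}=B ,
\ee
so the limit of $\Theta$ is $U''(\varphi_0)<0$. By continuity, there are $\zeta_0>0$ and a ball of momenta on which $\Theta(\zeta_0,P)<0$. Since $\Theta\to+\infty$ as $\zeta\to+\infty$, it has a real zero $\zeta>\zeta_0$ for each $P$ in this ball.

Choose $\hat\pi_0=1$ on the ball. If we had $r<\zeta_0$, then $\tilde\eta(\cdot,P)$ would be analytic in $\mathrm{Re}\,\zeta>\zeta_0$ for almost every $P$, and (\ref{disp}) would hold there. This is impossible at a zero of $\Theta$. Hence $r\ge\zeta_0$.

Next we show that no perturbation in $\cP$ has a growth rate larger than $r$. Let $Q^\circ$ solve the second equation (\ref{lin}) with $v$ replaced by $v^\circ=\frac b2\rho[Q^\circ]$, and with $Q^\circ(0)=Q(0)$. Then $\tilde v^\circ=b\tilde\rho_{\rm f}/(2+bB(\zeta,P))$, and $\rho_{\rm f}$ is bounded in $H^{1/2}$ by (\ref{est1}). By (\ref{est3}) and the Paley--Wiener theorem, for every $\sigma>0$,
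\[
\|e^{-\sigma t}v^\circ\|_{L^2(\mathbb R_+;H^{1/2})}\le C_\sigma\|Q(0)\|_X .
\]
Applying (\ref{est2}) on successive unit intervals, we get $\|Q^\circ(t)\|_X\le C_\sigma e^{\sigma t}\|Q(0)\|_X$. Duhamel's formula gives
\[
L_tz(0)=(0,0,Q^\circ(t))+L_t(\eta(0),\pi(0),0)-\varphi_0\int_0^tL_{t-s}(0,v^\circ(s),0)\,ds .
\]
On the right, $L$ acts only on $\cP_c$. Therefore $\|L_t\|_{\cP\to\cP}\le C_\sigma e^{\sigma t}$ for every $\sigma>r$ and $t\ge0$.

We pass to the nonlinear equations by an argument of Henry \cite{Henry}, adapted so that the initial data stay in $\cP_c$. Choose $\gamma$ and $\sigma$ with $\gamma<r<\sigma<2\gamma$. By the uniform boundedness principle, there is $w\in\cP_c$ for which the sequence $e^{-\gamma n}\|L_nw\|$ is unbounded. This sequence reaches a new maximum at infinitely many integers $n$. At these integers,
\be
\|L_kw\|\le e^{-\gamma(n-k)}\|L_nw\|\qquad(0\le k\le n),
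\ee
and $\|L_nw\|\to\infty$. Set $z_0=\delta\,w/\|L_nw\|$ and $z_k=\Psi_k(z_0)$. By Theorem 1, $\Psi_1(z)=L_1z+O(\|z\|^2)$ near $0$. Suppose that $\|z_i\|\le2\delta e^{-\gamma(n-i)}$ for $i<k$. Then
\be
\|z_k-L_kz_0\|\le C\sum_{i<k}e^{\sigma(k-1-i)}\,\delta^2e^{-2\gamma(n-i)}\le C'\delta^2e^{-2\gamma(n-k)},
\ee
where $C'$ does not depend on $n$ or $k$. We fix $\delta$ small, with $C'\delta\le1/2$. The induction then continues up to $k=n$ and gives $\|z_n\|\ge\delta/2$, while $z_0\to0$ as $n\to\infty$. With (\ref{coer}), this proves our last result.

\begin{theorem}
If $U''(\varphi_0)<0$, there is $\delta'>0$ with the following property. There are initial states with $Q=0$ and with $\cN$ arbitrarily small for which $\cN(z(t))\ge\delta'$ at some time $t>0$.
\end{theorem}

Non-uniform perturbations are essential in this theorem. At $P=0$, the value for which the linearized equations are written in \cite{Martin}, the $E_-$ term of (\ref{bubble}) is absent. The limit (\ref{static}) is then replaced by $B_0=(2\pi)^{-d}\int d^dp\,\nu/4\omega^3$, which is smaller than $B$ at positive temperature. In the range $bB_0<1<bB$, the function $\Theta(\zeta,0)$ is positive for $\zeta>0$, and its imaginary part has the sign of $\mathrm{Im}\,\zeta^2$. It therefore has no zero with $\mathrm{Re}\,\zeta>0$, although the static solution is unstable.

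In conclusion, the TDHB equations of the continuum $\Phi^4$ theory in $d=1,2$ generate a global Poisson flow on the states of finite relative free energy, and this free energy is their Hamiltonian. A symmetric static solution with $M>0$ is always nonlinearly stable. A solution with broken symmetry is nonlinearly stable if $bB<1$ and nonlinearly unstable if $bB>1$. From (\ref{jB}),
\be
B=\frac{\coth(\beta M/2)}{8\pi M}\quad(d=2),\qquad B=\frac1{4\pi M^2}\quad(d=1,\ \beta=\infty).
\ee
We have not treated the marginal case $bB=1$. Nor have we treated $d=3$, where $B$ diverges and the coupling constant must also be renormalized.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove here the estimates (\ref{est1}), (\ref{est2}) and (\ref{est3}). Let $\mu_P$ be the image of the measure $d^dp/(\omega_p\omega_{p-P})$ under the map $p\mapsto E=\omega_p+\omega_{p-P}$. This is the Lorentz invariant two-particle phase space. In the centre of mass frame, with $s=E^2-P^2>4M^2$, its density is found to be $4/\sqrt{s(s-4M^2)}$ for $d=1$ and $2\pi/\sqrt s$ for $d=2$. In both cases
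\be
d\mu_P\le\frac{C\,dE}{\sqrt{E^2-E_0^2}},\qquad E>E_0=\sqrt{P^2+4M^2}.
\ee
Elementary integrations then give, for every integer $k\ge0$,
\be\label{mu}
\int\frac{d\mu_P}E\le\frac C{E_0},\qquad
\int_k^{k+1}E\,d\mu_P\le CE_0,\qquad
\int_k^{k+1}d\mu_P\le\frac C{\sqrt{1+k}} .
\ee

\emph{Proof of (\ref{est1}).} The kernel of $K_v$ is $(2\pi)^{-d/2}\hat v(p-q)(\omega_p\omega_q)^{-1/2}e_{11}$. By the first bound in (\ref{mu}),
\[
\|K_v\|_{X^*}^2=C\int d^dP\,|\hat v(P)|^2\int\frac{d\mu_P}E\le C\|v\|_{H^{-1/2}}^2 .
\]
The estimate on $\rho$ is the dual statement. Next, $\omega^{1/2}K_v\omega^{-1/2}=v\,\omega^{-1}e_{11}$ has norm at most $C\|v\|_{L^4}$, because $\omega^{-1}$ maps $L^2$ into $L^4$. Thus $K_v$ is bounded on $H^{1/2}$, and by symmetry on $H^{-1/2}$, with norm at most $C\|v\|_{H^{1/2}}$.

\emph{Proof of (\ref{est2}).} Since $R_t$ is an isometry of $X$, we may assume that $I\subset[0,1]$. We write $\cC_\nu K_v=[\tau,K_v]+\cC_{\nu-1}K_v$. The function $\nu-1$ decreases exponentially, so the second term has norm at most $C\|v\|_{L^2}$ in $X$.

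The matrix $[\tau,e_{11}]$ anticommutes with $\tau$. Hence $R_{-s}$ multiplies the kernel of $[\tau,K_v]$ on the left by $e^{-s\tau(\omega_p+\omega_q)}$. The squared norm of the integral of the first term is therefore at most
\be\label{pair}
C\int d^dP\sum_\pm\int E\,|f_P(\pm E)|^2\,d\mu_P(E),\qquad f_P(E)=\int_Ie^{iEs}\,\hat v(s,P)\,ds .
\ee
The one-dimensional Sobolev inequality and Plancherel's formula give
\[
\sum_{k\in\mathbb Z}\ \sup_{[k,k+1]}|f_P|^2\le C\|f_P\|_{H^1(\mathbb R)}^2\le C\int_I|\hat v(s,P)|^2ds .
\]
With the second bound in (\ref{mu}), we conclude that (\ref{pair}) is at most $C\|v\|^2_{L^2(I;H^{1/2})}$.

\emph{Proof of (\ref{est3}).} The numerators in (\ref{bubble}) are non-negative, because $\nu$ is a non-increasing function of $\omega$. Also $\mathrm{Re}\,[\zeta/(E^2+\zeta^2)]>0$ for $\mathrm{Re}\,\zeta>0$. Hence $\mathrm{Re}\,[\zeta B(\zeta,P)]\ge0$, and
\be
|2+bB(\zeta,P)|\ge2\,\mathrm{Re}\,\zeta/|\zeta| .
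\ee
This settles the region where $y=|\mathrm{Im}\,\zeta|$ is bounded. It remains to show that $B(\zeta,P)\to0$ as $y\to\infty$, uniformly in $P$ and in $\mathrm{Re}\,\zeta\ge\sigma$.

In the $E_-$ term we use $|E_-^2+\zeta^2|\ge2\sigma y$ and $|E_-|\le\omega_p\omega_q/M$. Since $|\nu_p-\nu_q|\le(\nu_p-1)+(\nu_q-1)$ is integrable, this term is at most $C/(\sigma y)$.

In the $E_+$ term we use $|E^2+\zeta^2|\ge E\sqrt{\sigma^2+(E-y)^2}$. By the third bound in (\ref{mu}), this term is at most
\be
C_\sigma\sum_{k\ge0}\frac1{\sqrt{1+k}\;(1+|k-y|)} ,
\ee
which tends to zero as $y\to\infty$.

\end{document}
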